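\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Continuity of pressure for matrix cocycles]
{Eigenmeasures and the continuity of pressure for matrix cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng and Shmerkin proved that the singular value pressure over a subshift of
finite type is continuous at every locally constant matrix cocycle, under
arbitrary uniform perturbations. We give a short proof of their theorem. A
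downward jump of the pressure would give a transfer operator a whole interval
of eigenvalues with positive eigenmeasures, whereas a dimension count shows
that it has only finitely many. The proof uses no ergodic theory, no invariant
cones and no a priori lower bound for the pressure.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The pressure of a self-affine system}

The dimension of a conformal repeller is the zero of a topological pressure.
For self-affine sets the corresponding pressure is built from the singular
values $\alpha_1(H)\ge\dots\ge\alpha_d(H)$ of matrices $H\in\R^{d\times d}$.
With the convention $0^0=1$, put
\[
\phi^s(H)=
\begin{cases}
\alpha_1(H)\cdots\alpha_m(H)\,\alpha_{m+1}(H)^{s-m},
 &0\le s<d,\ m=\lfloor s\rfloor,\\
|\det H|^{s/d}, & s\ge d.
\end{cases}
\]
For a tuple $\bA=(A_1,\dots,A_k)$ of $d\times d$ matrices and a word
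$w=w_1\cdots w_n$, write $A_w=A_{w_n}\cdots A_{w_1}$, and set
\[
P(\bA,s)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\phi^s(A_w)\in[-\infty,\infty).
\]
When all $\|A_i\|<1$, the \emph{singularity dimension} is
$s(\bA)=\inf\{s\ge0:P(\bA,s)\le0\}$. By work of Falconer \cite{Fa} and Solomyak
\cite{So}, if all $\|A_i\|<1/2$, then $\min(s(\bA),d)$ is the dimension of
almost every self-affine set with linear parts $\bA$. Falconer and Sloan
\cite{FaSl} proved continuity of the pressure in special cases and asked about
the general one, which was settled by Feng and Shmerkin.

\begin{theorem}[{\cite[Theorem 1.2]{FS}}]\label{thm:tuples}
\leavevmode
\begin{enumerate}
\item For each $s\ge0$, $P(\bA,s)$ is continuous in $\bA$.
\item $s(\bA)$ is continuous on the set of tuples of strict contractions.
\item $P$ is jointly continuous at $(\bA,s)$ if $s\notin\{0,\dots,d-1\}$ or if
all $A_i$ are invertible.
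\end{enumerate}
\end{theorem}

\subsection{Cocycles over subshifts of finite type}

Let $(X,T)$ be a subshift of finite type, given by a set of allowed transitions
between the symbols $1,\dots,k$, each of which occurs in $X$. No transitivity
is assumed. As in \cite{FS}, sequences are indexed by $\N$; two-sided shifts
are treated in Section~\ref{sec:two-sided}. Let $X_n^*$ be the set of words of
length $n$ occurring in $X$, and let $[w]=\{x\in X:x_1\cdots x_n=w\}$.

A \emph{cocycle} is any bounded map $B:X\to\R^{d\times d}$, and we write
$B(x,n)=B(T^{n-1}x)\cdots B(x)$. Cocycles carry the topology of uniform
convergence. A cocycle $A$ is \emph{locally constant} if $A(x)=A_{x_1}$ for
some tuple $(A_1,\dots,A_k)$. Fix $g\in C(X)$, put
$S_ng=\sum_{i<n}g\circ T^i$, and define
\begin{equation}\label{eq:pressure}
Z_n(B,s)=\sum_{w\in X_n^*}\sup_{y\in[w]}e^{S_ng(y)}\phi^s(B(y,n)),\qquad
P_g(B,s)=\lim_{n\to\infty}\frac1n\log Z_n(B,s).
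\end{equation}
Our purpose is to give a short proof of the main result of \cite{FS}.

\begin{theorem}[{\cite[Theorem 1.4]{FS}}]\label{thm:main}
Let $A$ be a locally constant cocycle and let $s\ge0$.
\begin{enumerate}
\item The map $B\mapsto P_g(B,s)$ is continuous at $A$.
\item If $s\notin\{0,\dots,d-1\}$, or if $A$ takes values in $GL_d(\R)$, then
the map $(B,s')\mapsto P_g(B,s')$ is continuous at $(A,s)$.
\end{enumerate}
\end{theorem}

The perturbations $B$ need not be locally constant, continuous or even
measurable.

It is convenient to prove a more general statement, which also contains
\cite[Theorem 5.1]{FS}. For $\bs$ in
$\Lambda_d=\{(s_1,\dots,s_d):s_1\ge\dots\ge s_d\ge0\}$, let
$\phi^{\bs}(H)=\prod_i\alpha_i(H)^{s_i}$, and define $Z_n(B,\bs)$ and
$P_g(B,\bs)$ as in \eqref{eq:pressure}.

\begin{theorem}\label{thm:general}
Let $A$ be locally constant, let $B_j\to A$ uniformly, and let
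$\bs^{(j)}\to\bs$ in $\Lambda_d$. Assume that either
\begin{enumerate}
\item[(a)] each $\bs^{(j)}$ has the same number of nonzero entries as $\bs$, or
\item[(b)] $A$ takes values in $GL_d(\R)$.
\end{enumerate}
Then $P_g(B_j,\bs^{(j)})\to P_g(A,\bs)$.
\end{theorem}

\subsection{Earlier proofs and the present method}

Upper semicontinuity is elementary, so the problem is to rule out downward
jumps. Feng and Shmerkin combine the sub-additive variational principle,
Oseledets' theorem and recurrence to build a large subsystem with invariant
cones. Cao, Pesin and Zhao \cite{CPZ} developed the ergodic approach further,
for smooth repellers and for matrix cocycles. The simplest earlier proof of
Theorem~\ref{thm:tuples} that we know is due to Morris \cite{Mo}. He proves an
analogue for the pressure of Bochi's inequality for the joint spectral radius,
by constructing near-extremal norms, comparing them with Euclidean norms, and
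estimating products of conjugated matrices. His results concern tuples and,
more generally, measures on matrices; they do not address the arbitrary
perturbations of Theorem~\ref{thm:main}.

We argue by contradiction, using a transfer operator $L_A$ on
$X\times S^{d-1}$. There are two steps.
\begin{itemize}
\item If the pressure jumps down at $A$, then every number $\lambda$ with
$\log\lambda$ inside the jump has a probability measure $\nu$ with
$L_A^*\nu=\lambda\nu$.
\item At most $kd$ positive numbers $\lambda$ have such a measure.
\end{itemize}

The ingredients have precedents. That a spectral radius can drop only across an
interval of positive eigenvalues is the principle of Lemmens and Nussbaum
\cite[Theorem 2.3]{LN}, who prove it for compact maps of cones using the fixed
point index. Operators like $L_A$ were studied by Guivarc'h and Le Page
\cite{GL}. Our eigenmeasures are limits of normalized series, as in Patterson's
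construction \cite{Pa}; a similar series defines the norms in \cite{Mo}. The
dimension count is modelled on the filtration of Furstenberg and Kifer
\cite{FK}. The passage from singular values to norms through rational exponents
follows Morris \cite{Mo}. What we believe to be new is their combination into a
proof of continuity. No result from these papers is assumed.

Section~\ref{sec:prelim} fixes notation and proves upper semicontinuity.
Section~\ref{sec:eigen} contains the two steps above, and
Section~\ref{sec:proofs} deduces the theorems. Section~\ref{sec:further}
contains complements that are not needed for those proofs.

\section{Preliminaries}\label{sec:prelim}

Matrices are given the Euclidean operator norm. Exterior and tensor products
respect matrix multiplication, and satisfy
$\|H^{\wedge i}\|=\alpha_1(H)\cdots\alpha_i(H)$ and
$\|H\otimes H'\|=\|H\|\,\|H'\|$. Thus, with $s_{d+1}=0$,
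\begin{equation}\label{eq:wedge}
\phi^{\bs}(H)=\prod_{i=1}^d\|H^{\wedge i}\|^{s_i-s_{i+1}}.
\end{equation}
It follows that $\phi^{\bs}$ is sub-multiplicative, and hence so is the
sequence $Z_n(B,\bs)$. So the pressure exists and equals
$\inf_n\frac1n\log Z_n(B,\bs)$.

\begin{lemma}\label{lem:usc}
In case \textup{(a)} of Theorem~\ref{thm:general},
$\limsup_jP_g(B_j,\bs^{(j)})\le P_g(A,\bs)$.
\end{lemma}

\begin{proof}
Since the exponents that vanish are the same for all $j$, we have
$\phi^{\bs^{(j)}}\to\phi^{\bs}$ uniformly on bounded sets of matrices. Hence
$Z_n(B_j,\bs^{(j)})\to Z_n(A,\bs)$ for each $n$, and the upper limit in
question is at most $\frac1n\log Z_n(A,\bs)$. Take the infimum over $n$.
\end{proof}

Since $g$ is uniformly continuous,
\[
V_n:=\max_{w\in X_n^*}\ \sup_{y,y'\in[w]}|S_ng(y)-S_ng(y')|=o(n).
\]

\section{Eigenmeasures of the transfer operator}\label{sec:eigen}

In this section we fix $0<t\le1$ and take $\bs=(t,0,\dots,0)$, so that
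$\phi^{\bs}(H)=\|H\|^t$. We abbreviate $Z_n(B,\bs)$ and $P_g(B,\bs)$ to
$Z_n(B)$ and $M(B)$. The cocycle $A$ is locally constant.

\begin{proposition}\label{prop:norm}
The map $B\mapsto M(B)$ is lower semicontinuous at $A$.
\end{proposition}

Let $Y=X\times S^{d-1}$, where $S^{d-1}$ is the unit sphere of $\R^d$. We
extend each bounded function $f$ on $Y$ to $X\times\R^d$ by the rule
$f(x,cv)=c^tf(x,v)$ for $c\ge0$. In particular, the constant function $\one$
becomes $|v|^t$. Each cocycle $B$ defines a positive linear operator on the
bounded functions on $Y$ by
\[
L_Bf(x,v)=\sum_{Ty=x}e^{g(y)}f\bigl(y,B(y)^*v\bigr),
\]
where $^*$ denotes the transpose. If $f\in C(Y)$, then its extension is
continuous. Consequently $L_Af\in C(Y)$, and $\|L_Bf-L_Af\|_\infty\to0$ as
$B\to A$. Iterating the definition gives
\begin{equation}\label{eq:iterate}
L_B^n\one(x,v)=\sum_{T^ny=x}e^{S_ng(y)}\,|B(y,n)^*v|^t\le Z_n(B)
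\qquad\text{for }(x,v)\in Y.
\end{equation}

Write $F_n=L_A^n\one$. The preimages of $x$ under $T^n$ are the points $wx$,
where the set of possible words $w$ depends only on $x_1$, and $A(wx,n)=A_w$.
As $t\le1$, we obtain from \eqref{eq:iterate}
\begin{align}
F_n(x,v)&\le e^{V_n}F_n(x',v) &&\text{if }x_1=x'_1,\label{eq:distortion}\\
F_n(x,cv+c'v')&\le|c|^tF_n(x,v)+|c'|^tF_n(x,v') &&\text{for }c,c'\in\R.
\label{eq:triangle}
\end{align}
Choose a point $x^a\in[a]$ for each symbol $a$, and put
$\omega(f)=\sum_{a,i}f(x^a,e_i)$, where $e_1,\dots,e_d$ is the standard basis.
Every $w\in X_n^*$ can be followed by some $x^a$, and
$\|H\|^t\le\sum_i|H^*e_i|^t$ for every matrix $H$. Therefore
\begin{equation}\label{eq:lower}
\omega(F_n)\ge e^{-V_n}Z_n(A).
\end{equation}

Call $\lambda>0$ an \emph{eigenvalue} if there is a Borel probability measure
$\nu$ on $Y$ such that $\nu(L_Af)=\lambda\nu(f)$ for all $f\in C(Y)$.

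\begin{lemma}\label{lem:exist}
If $B_j\to A$ uniformly and $M(B_j)<\log\lambda<M(A)$ for all $j$, then
$\lambda$ is an eigenvalue.
\end{lemma}

\begin{proof}
For bounded $f$ define
\[
R_j(f)=\sum_{n=0}^\infty\lambda^{-n}\,\omega\bigl(L_{B_j}^nf\bigr).
\]
The series converges by \eqref{eq:iterate}, because $M(B_j)<\log\lambda$. Thus
$R_j$ is a positive linear functional, and shifting the index gives
\[
R_j(L_{B_j}f)=\lambda R_j(f)-\lambda\,\omega(f).
\]
For each $n$ we have $L_{B_j}^n\one\to F_n$, by \eqref{eq:iterate}. Fatou's
lemma, \eqref{eq:lower} and $\log\lambda<M(A)$ now yield
\[
\liminf_{j\to\infty}R_j(\one)\ge\sum_{n=1}^\infty\lambda^{-n}e^{-V_n}Z_n(A)=\infty.
\]
The functionals $\nu_j=R_j/R_j(\one)$ define probability measures on the
compact space $Y$, and for $f\in C(Y)$,
\[
|\nu_j(L_Af)-\lambda\nu_j(f)|\le\|L_Af-L_{B_j}f\|_\infty
+\frac{\lambda\,|\omega(f)|}{R_j(\one)}\longrightarrow0.
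\]
Any weak$^*$ accumulation point of $(\nu_j)$ is the required measure.
\end{proof}

\begin{lemma}\label{lem:finite}
There are at most $kd$ eigenvalues.
\end{lemma}

\begin{proof}
Let $\gamma_a(v)=\limsup_nF_n(x,v)^{1/n}$ for $x\in[a]$ and $v\in\R^d$. By
\eqref{eq:distortion}, this does not depend on the choice of $x$. By
\eqref{eq:triangle}, the sets
\[
E_a(r)=\{v\in\R^d:\gamma_a(v)<r\},\qquad r>0,
\]
are linear subspaces. They increase with $r$, and their dimension goes up each
time $r$ passes a value of $\gamma_a$. Hence $\gamma_a$ takes at most $d$
positive values. It suffices to show that every eigenvalue $\lambda$ is a value
of some $\gamma_a$.

Suppose not, and choose $0<r<\lambda<r'$ so that no $\gamma_a$ takes a value in
$[r,r']$. If $\nu$ is a measure associated with $\lambda$, then
$\nu(F_n)=\lambda^n$, so $\sum_n(r')^{-n}F_n$ is $\nu$-integrable. Thus for
$\nu$-almost every $(x,v)$ we have $\gamma_{x_1}(v)\le r'$, and therefore
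$v\in E_{x_1}(r)$.

Fix an orthonormal basis of each $E_a(r)$. These finitely many basis vectors
$u$ satisfy $F_n(x^a,u)=O(r^n)$. Expanding $v$ in the appropriate basis and
using \eqref{eq:distortion} and \eqref{eq:triangle}, we get
$F_n\le Ce^{V_n}r^n$ almost everywhere, with a constant $C$ independent of $n$.
Integration gives $\lambda^n\le Ce^{V_n}r^n$ for all $n$, which is impossible
since $V_n=o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
If the proposition fails, there are $B_j\to A$ and a real number $\theta$ with
$M(B_j)\le\theta<M(A)$ for all $j$. By Lemma~\ref{lem:exist}, every point of
the interval $(e^\theta,e^{M(A)})$ is an eigenvalue. This contradicts
Lemma~\ref{lem:finite}.
\end{proof}

\section{Proofs of Theorems \ref{thm:tuples}--\ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First let $\bu\in\Lambda_d$ have rational entries, with common denominator
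$q\ge1$. Put $u_{d+1}=0$ and associate with each cocycle $B$ the cocycle
\[
\widetilde B(x)=\bigotimes_{i=1}^d\bigl(B(x)^{\wedge i}\bigr)^{\otimes q(u_i-u_{i+1})}.
\]
By \eqref{eq:wedge}, $\phi^{\bu}(B(y,n))=\|\widetilde B(y,n)\|^{1/q}$. Moreover
$\widetilde A$ is locally constant and $\widetilde B_j\to\widetilde A$
uniformly. Proposition~\ref{prop:norm}, with $t=1/q$, gives
\begin{equation}\label{eq:rational}
\liminf_{j\to\infty}P_g(B_j,\bu)\ge P_g(A,\bu).
\end{equation}

\emph{Case} (a). By Lemma~\ref{lem:usc}, only the lower bound remains.
Multiplying a cocycle by $c>0$ adds $(s_1+\dots+s_d)\log c$ to its pressure at
$\bs$. So we may assume that all values of $A$ and of the $B_j$ have norm at
most $1$. Their pressures are then non-increasing in each exponent.

Fix $p>1$ and let $u_i=\lfloor qps_i\rfloor/q$, with the integer $q$ so large
that $u_i>s_i$ whenever $s_i>0$. Then $\bu\in\Lambda_d$, and by (a) we have
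$\bs^{(j)}\le\bu\le p\bs$ coordinatewise for large $j$. Hence, by
\eqref{eq:rational},
\[
\liminf_{j\to\infty}P_g(B_j,\bs^{(j)})\ge P_g(A,\bu)\ge P_g(A,p\bs).
\]
H\"older's inequality gives
$Z_n(A,\bs)\le Z_n(A,p\bs)^{1/p}Z_n(A,\mathbf0)^{1-1/p}$, so
\[
P_g(A,p\bs)\ge pP_g(A,\bs)-(p-1)P_g(A,\mathbf0).
\]
As $P_g(A,\mathbf 0)$ is finite, letting $p\downarrow1$ finishes this case.

\emph{Case} (b). There is $C>1$ such that, for all large $j$, every singular
value of $B_j(y,n)$ lies in $[C^{-n},C^n]$. Therefore
\[
|P_g(B_j,\bs^{(j)})-P_g(B_j,\bs)|\le(\log C)\sum_i|s_i^{(j)}-s_i|\longrightarrow0,
\]
and $P_g(B_j,\bs)\to P_g(A,\bs)$ by case (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\phi^s=\phi^{\bs}$, where $\bs=(1,\dots,1,s-\lfloor s\rfloor,0,\dots,0)$
with $\lfloor s\rfloor$ ones if $s<d$, and $\bs=(s/d,\dots,s/d)$ if $s\ge d$.
This vector depends continuously on $s$. It has $\min(\lceil s\rceil,d)$
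nonzero entries, a number which is locally constant outside $\{0,\dots,d-1\}$.
Both parts now follow from Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
Parts (1) and (3) are Theorem~\ref{thm:main} for the full shift and $g=0$. For
(2), choose $\kappa\in(0,1)$ with all $\|A_i\|\le\kappa$. From
$\phi^{s+\varepsilon}(H)\le\phi^s(H)\|H\|^\varepsilon$ we get
$P(\bA,s+\varepsilon)\le P(\bA,s)+\varepsilon\log\kappa$ for $\varepsilon>0$.
Thus $s(\bA)$ is finite, and $P(\bA,s)$ is positive for $s<s(\bA)$ and negative
for $s>s(\bA)$. By (1), each of these strict inequalities persists near $\bA$,
which proves (2).
\end{proof}

\section{Further generalizations and remarks}\label{sec:further}

\subsection{The norm pressure}

Taking $\bs=(s,0,\dots,0)$ in Theorem~\ref{thm:general} shows that
$\lim_n\frac1n\log\sum_{|w|=n}\|A_w\|^s$ is jointly continuous in $(\bA,s)$ for
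$s>0$, and also at $s=0$ when the $A_i$ are invertible; compare
\cite[Theorem 1.3]{FS}. Some restriction at $s=0$ is necessary, as the zero
tuple shows. We note that our proof, unlike that of \cite{Mo}, gives no
effective estimates.

\subsection{Two-sided shifts}\label{sec:two-sided}

The operator $L_B$ needs a one-sided shift, but Sections~\ref{sec:prelim} and
\ref{sec:proofs} do not. Theorems~\ref{thm:main} and \ref{thm:general}
therefore extend to two-sided shifts once Proposition~\ref{prop:norm} does. We
include a separate argument for this. It is closer to \cite{FS}, in that it
finds a subsystem with an invariant cone. Appending one of finitely many words
to obtain a large eigenvalue is a device in the spirit of \cite{AMS}, and the
degeneration to block diagonal form is also used in \cite[\S2.1]{Mo}.

\begin{proof}[Proof of Proposition~\ref{prop:norm} for two-sided $X$]
We allow complex matrices and assume $M(A)>-\infty$. Write $\rho$ for the
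spectral radius.

\emph{Step 1: we may assume $A_w=0$ for all forbidden words $w$.} Let $Q_a$ be
the $k\times k$ matrix whose $a$-th column is the indicator of the symbols that
may follow $a$, and whose other columns vanish. Then $Q_w=0$ if $w$ is
forbidden, and $1\le\|Q_w\|\le\sqrt k$ otherwise. Replacing each cocycle $B(x)$
by $B(x)\otimes Q_{x_1}$ changes no pressure.

\emph{Step 2: we may also assume that $A$ is block diagonal with irreducible
blocks.} In a suitable basis the $A_a$ are block triangular with irreducible
diagonal blocks. Let $A^0$ be the block diagonal part; it inherits the property
in Step 1. Rescaling the blocks of the basis gives matrices $D_l$ with
$D_lAD_l^{-1}\to A^0$. Conjugation preserves $M$, so $M(A)\le M(A^0)$ by the
argument of Lemma~\ref{lem:usc}. If $B_j\to A$, then $D_lB_jD_l^{-1}\to A^0$
when $l=l(j)$ tends to infinity slowly enough. Hence lower semicontinuity at
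$A^0$ implies it at $A$.

\emph{Step 3: large eigenvalues.} Burnside's theorem states that a unital
algebra of complex matrices with no nontrivial invariant subspace is the full
matrix algebra. So there is a finite set $\mathcal F$ of words, including the
empty word, such that in each block the $A_u$, $u\in\mathcal F$, span all
matrices. On that block, $H\mapsto\max_{u\in\mathcal F}|\operatorname{tr}(A_uH)|$
is then a norm. Since the trace of a block is at most $d$ times the spectral
radius in modulus, there is $c>0$ such that
\begin{equation}\label{eq:burnside}
\max_{u\in\mathcal F}\rho(A_{wu})\ge2c\,\|A_w\|\qquad\text{for all words }w.
\end{equation}

\emph{Step 4: every $H$ with $\rho(H)\ge2c$ has an open neighbourhood $U$ such
that $\|H_m\cdots H_1\|\ge c_U\,c^m$ for all $m$ and all $H_i\in U$, where
$c_U>0$.} Pick $r\in(c,2c)$ which is not the modulus of an eigenvalue of $H$.
Split $\C^d=E^+\oplus E^-$ according to the eigenvalues of modulus above and
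below $r$. Choose norms on $E^+$ and $E^-$ that $H/r$ strictly expands and
strictly contracts, respectively. Then $f(v)=|v^+|-|v^-|$ satisfies
$f(Hv)>rf(v)$ for all $v\ne0$. By compactness of the sphere this persists near
$H$. Now iterate, starting from a nonzero $v\in E^+$.

\emph{Step 5: pigeonholing.} Cover the compact set
$\{H:\|H\|\le\max_{u\in\mathcal F}\|A_u\|,\ \rho(H)\ge2c\}$ by finitely many
sets $U$ from Step 4, and let $K$ be the number of pairs $(u,U)$ with
$u\in\mathcal F$. Fix $n$. By \eqref{eq:burnside}, each $w\in X_n^*$ with
$A_w\ne0$ satisfies $A_{wu}/\|A_w\|\in U$ for some pair. Hence a single pair
$(u,U)$ serves for a set $W$ of words that contributes at least
$Z_n(A)/K\ge e^{nM(A)}/K$ to the sum $Z_n(A)$.

By Steps 4 and 1, all words $w^1u\cdots w^mu$ with $w^i\in W$ are allowed. Put
$\ell=n+|u|$. If $B$ is close enough to $A$, then $B(y,\ell)/\|A_w\|\in U$ for
all $w\in W$ and $y\in[wu]$. Summing over these concatenations and using Step 4,
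\[
Z_{m\ell}(B)\ge c_U^t\Bigl(c^t\,e^{-V_n-|u|\|g\|_\infty}\,e^{nM(A)}/K\Bigr)^m .
\]
Thus $\liminf_{B\to A}M(B)\ge(nM(A)-V_n-O(1))/(n+|u|)$, where $|u|$ and the
$O(1)$ term are bounded independently of $n$. Let $n\to\infty$.
\end{proof}

\end{document}
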